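# Stationary laws of the immediate exchange model on infinite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Ginkel, Redig and Sau showed that product Gamma laws are stationary for the immediate exchange model with Beta-distributed fractions, and classified the stationary laws for two agents. We prove that on $\mathbb Z^d$, in every dimension, *every* stationary law is a mixture of these product laws. No moment, growth or translation-invariance assumption is made. A configuration converges to equilibrium if and only if its averages over Euclidean balls converge. The results extend to arbitrary nondegenerate exchange laws and to many other graphs. On any graph, we classify the stationary laws satisfying a uniform integrability condition in terms of harmonic functions. We show by a counterexample that this condition cannot be dropped in general.

## 1. Introduction

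### 1.1 The model

Let $S$ be a countably infinite set with a distinguished point $o$. Let $c_{ij}=c_{ji}\ge0$, with $c_{ii}=0$, be the weights of a connected graph on $S$ satisfying $\bar c=\sup_i\sum_jc_{ij}<\infty$. The state space is $\Omega=[0,\infty)^S$ with the product topology.

Each edge $\{i,j\}$ rings at rate $c_{ij}$. At a ring, a fresh copy of a random pair $(U,V)\in[0,1]^2$ is drawn, and
$$(x_i,x_j)\longmapsto\big((1-U)x_i+Vx_j,\ Ux_i+(1-V)x_j\big).$$
We write $X_t$ for this process and assume only that
$$(U,V)\overset d=(V,U),\qquad \mathbb P(0<U<1)>0. \tag{1}$$
The second condition cannot be dropped: if $U=V=1$, every i.i.d. law is stationary.

The model of [GRS], which we call the *Beta model*, has $U,V$ independent with law $\mathrm{Beta}(a_1,a_2)$. We put $a=a_1+a_2$. Assumption (1) also covers the KMP model ($U$ uniform, $V=1-U$) and the averaging process ($U=V=\frac12$).

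In the *discrete model*, sites hold coins. At a ring, each coin at $i$ moves to $j$ with probability $U$ and each coin at $j$ moves to $i$ with probability $V$, independently given $(U,V)$. For the Beta model this is the dual process of [GRS].

### 1.2 Previous results

Van Ginkel, Redig and Sau [GRS] proved duality for the Beta model and stationarity of i.i.d. Gamma laws of shape $a$. They classified the stationary laws for two agents, under a moment condition. On infinite graphs they proved ergodicity of the product laws for uniform fractions, under an additional hypothesis, but gave no classification. Redig and Sau [RS] extended the duality and pointed to couplings of the dual process as a route to a classification.

The closest infinite-volume results that I know are the following.

- Kuoch and Redig [KR] carried out the coupling argument for the related nearest-neighbour inclusion process on $\mathbb Z^d$ and the diffusions dual to it. They classify the *tempered* stationary laws, whose moments of all orders are bounded uniformly in space and satisfy a Carleman condition. They also give sufficient conditions for convergence.
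- The theory of linear systems [L85, Ch. IX] treats translation-invariant laws of finite mean on $\mathbb Z^d$.
- Gantert and Vilkas [GV] prove convergence of the averaging process on bounded-degree graphs from i.i.d. data of finite variance.

The recent spectral gap theorems for exchange models [KQS, CQS] concern finite graphs.

### 1.3 New results

Put $m=\mathbb EU$ and $\Delta f(i)=m\sum_jc_{ij}(f_j-f_i)$. Let $P_t=e^{t\Delta}$ be the random walk semigroup, with symmetric kernel $p_t(i,j)$. If $h\ge0$ is harmonic, meaning $\Delta h=0$, the process started from $h$ converges to a stationary law $\mu_h$ (Section 2). In particular $\mu_\rho$ is defined for constants $\rho\ge0$. **In the Beta model, $\mu_\rho$ is the i.i.d. Gamma law of shape $a$ and mean $\rho$**, by Theorem 2(d).

We say that **(H)** holds if there are a metric $\operatorname{dist}$ on $S$, with closed balls $B(i,r)$, and constants $\nu,\beta,\delta,C>0$ such that, with $\gamma=\nu/\beta$, for all $i,j$ and all $r,t\ge1$,
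$$C^{-1}r^\nu\le|B(i,r)|\le Cr^\nu,$$
$$C^{-1}t^{-\gamma}\,\mathbf 1_{\{\operatorname{dist}(i,j)\le t^{1/\beta}\}}\le p_t(i,j)\le Ct^{-\gamma}\Big(1+\frac{\operatorname{dist}(i,j)}{t^{1/\beta}}\Big)^{-\nu-\delta}.$$

By the Gaussian bounds of [D], (H) holds with $\beta=2$ on $\mathbb Z^d$ and on all Cayley graphs of polynomial growth, for edge weights bounded above and below. By [BL], it holds for translation-invariant weights $c_{ij}\asymp|i-j|^{-d-\beta}$ on $\mathbb Z^d$ with $0<\beta<2$.

**Theorem 1 (no moment assumptions).**

(a) If the walk is recurrent or satisfies (H), the stationary laws on $\Omega$ are exactly the mixtures $\int_{[0,\infty)}\mu_\rho\,Q(d\rho)$. The probability measure $Q$ is unique.

(b) For any translation-invariant weights on $\mathbb Z^d$, every translation-invariant stationary law is such a mixture.

(c) Assume (H), and let $x\in\Omega$ be arbitrary. The process started from $x$ converges in law if and only if $P_tx(o)$ has a finite limit $\rho$. The limit law is then $\mu_\rho$. For unit nearest-neighbour weights on $\mathbb Z^d$, this condition is equivalent to
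$$\frac{1}{\#\{i:|i|_2\le R\}}\sum_{|i|_2\le R}x_i\longrightarrow\rho\qquad(R\to\infty).$$

For general graphs, let $\mathcal H$ be the set of finite harmonic functions that are increasing limits of bounded nonnegative harmonic functions. This set is Borel, since it consists of the harmonic $h\ge0$ with $h=\lim_M\lim_nP_n(h\wedge M)$. Call a law $\mu$ *tame* if, for every $j$,
$$\omega_j(M):=\sup_{t\ge0}\sum_ip_t(j,i)\int(x_i-M)^+\,d\mu\longrightarrow0\qquad(M\to\infty).$$
Uniform integrability of the coordinates suffices. The next theorem is an analogue of the classification for symmetric exclusion [L85, Ch. VIII].

**Theorem 2 (arbitrary graphs).**

(a) For $h\in\mathcal H$, the law $\mu_h$ is tame, has mean $h$, and is extremal among all stationary laws.

(b) Every tame stationary law equals $\int\mu_h\,Q(dh)$ for a unique probability measure $Q$ on $\mathcal H$.

(c) If $X_0$ has a tame law, then $X_t$ converges in law if and only if $P_tX_0$ does. If $P_tX_0\Rightarrow Q$, then $X_t\Rightarrow\int\mu_h\,Q(dh)$.

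(d) In the Beta model, for bounded $h\in\mathcal H$, $\mu_h$ is the law of $(G_i\Theta_i)_{i\in S}$. Here the $G_i$ are i.i.d. Gamma with shape $a$ and mean $1$, independent of $\Theta_i=\lim_{t\to\infty}\sum_jK_{0,t}(i,j)h(j)$, where $K_{0,t}$ is the random stochastic matrix of Section 2.

Part (d) is an infinite-volume version of the hidden temperature representation of [DFG].

**Theorem 3 (harmonic functions do not always suffice).** For every law satisfying (1), there are a locally finite weighted tree with $\bar c\le2$ and a stationary law $\pi$ under which $\frac1T\sum_{t=1}^TX_t(o)\to\infty$ almost surely. Hence $\pi$ is not a mixture of stationary laws with finite means. In particular it is not a mixture of laws $\mu_h$, even if all harmonic $h\ge0$ are allowed.

Finally, let $\Pi\mu$ be the law of conditionally independent $\mathrm{Poisson}(x_i)$ variables, where $x\sim\mu$.

**Theorem 4 (the discrete model).** On every graph, $\Pi$ is a bijection from the stationary laws of $X_t$ to those of the discrete model. In particular, under the hypotheses of Theorem 1(a), the stationary laws of the discrete Beta model are exactly the mixtures of i.i.d. negative binomial laws of shape $a$.

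We do not classify the non-tame stationary laws on transient graphs that fail (H).

## 2. The flow and an energy estimate

We represent the model as a stochastic flow, as is done for KMP in [BC]. Run the marked Poisson clocks, which we call the *noise*, on the whole time axis. Let $K_{s,t}(i,j)$ be the conditional probability, given the noise, that a coin at $i$ at time $s$ is at $j$ at time $t$. The stochastic matrix $K_{s,t}$ depends only on the noise in $(s,t]$, and
$$K_{r,t}=K_{r,s}K_{s,t},\qquad \mathbb EK_{s,t}=p_{t-s}.$$

Explore backwards in time from $(j,t)$, adding both endpoints of every ring that touches the set found so far. The size of this *backward cluster*, and the number of rings it meets, are dominated by a Yule process of rate $\bar c$. So each column of $K_{s,t}$ has finite support, whose size has all moments.

The exchange process is
$$X_t=X_0K_{0,t},\qquad\text{where}\quad xK(j)=\sum_ix_iK(i,j).$$
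It is defined for every initial state in $\Omega$. It is Feller, because $x\mapsto xK_{0,t}$ is almost surely continuous.

Fix $j$ and put $k_t=k^j_t=K_{-t,0}(\cdot,j)$. Let $\mathcal G_t$ be generated by the noise in $(-t,0]$. As $t$ increases, $k_t$ is a Markov jump process started from $\mathbf 1_{\{j\}}$. A ring of $\{v,w\}$ acts by
$$(k_v,k_w)\longmapsto\big(k_v+U(k_w-k_v),\ k_w+V(k_v-k_w)\big). \tag{2}$$

Let $b=\mathbb E[U(1-U)]>0$ and $\mathcal E(k)=\sum_{\{v,w\}}c_{vw}(k_v-k_w)^2$. By (1), the update (2) changes $\|k\|_2^2$ by $-2b(k_v-k_w)^2$ on average. Dynkin's formula, justified by the Yule bound, gives an identity familiar from the averaging process [AL]:
$$\frac d{dt}\mathbb E\|k_t\|_2^2=-2b\,\mathbb E\,\mathcal E(k_t). \tag{3}$$
Consequently
$$\varepsilon_j(s):=\int_s^\infty\mathbb E\,\mathcal E(k_r)\,dr\le\frac1{2b},\qquad \varepsilon_j(s)\to0\quad(s\to\infty).$$

The following lemma says that noise from the remote past can be replaced by the heat flow.

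**Lemma 5.** Let $Y\in\Omega$ be random and independent of $\mathcal G_t$, with $\sup_i\mathbb EY_i^2\le M^2$. For $0\le s\le t$,
$$\mathbb E\big|YK_{-t,0}(j)-(P_{t-s}Y)K_{-s,0}(j)\big|^2\le2M^2\varepsilon_j(s). \tag{4}$$
Moreover, with $C_0=1+1/b$,
$$\mathbb E\big[(YK_{-t,0}(j))^2\big]\le C_0M^2. \tag{5}$$

*Proof.* By truncation and Fatou's lemma we may assume that $Y$ is bounded. The process
$$N_r=\langle P_{t-r}Y,k_r\rangle=\mathbb E\big[\langle Y,k_t\rangle\mid Y,\mathcal G_r\big],\qquad 0\le r\le t,$$
is a square-integrable martingale of finite variation. Write $g=P_{t-r}Y$. By (2), a ring of $\{v,w\}$ makes $N$ jump by $(k_w-k_v)(Ug_v-Vg_w)$.

We have $(Ug_v-Vg_w)^2\le g_v^2+g_w^2$. Also $g$ is independent of $k_r$, and $\mathbb Eg_v^2\le M^2$ by Jensen's inequality. Summing the squared jumps gives
$$\mathbb E(N_t-N_s)^2\le2M^2\int_s^t\mathbb E\,\mathcal E(k_r)\,dr.$$
This proves (4). Taking $s=0$ and adding $\mathbb EN_0^2\le M^2$ proves (5). ∎

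For harmonic $h\ge0$ we have $P_th=h$, so $hK_{s,t}(j)$ is a nonnegative martingale as $s$ decreases. Define
$$W^h_t=\lim_{s\to-\infty}hK_{s,t}.$$
Since columns have finite support, $W_t^h=W_s^hK_{s,t}$. Thus the law $\mu_h$ of $W_0^h$ is stationary, and it is the limit law of the process started from $h$. Fatou's lemma gives $\mathbb EW_0^h\le h$.

If $h$ is bounded, (5) shows that the convergence holds in $L^2$, that $\mathbb EW_0^h=h$, and that $\mathbb EW^h_0(j)^2\le C_0\|h\|_\infty^2$. We write $W=W^{1}$, so that $\mu_\rho$ is the law of $\rho W_0$.

We will use two elementary facts about the walk. First, $p_t(i,i)\to0$, because the infinite counting measure is invariant. Second,
$$\|\Delta P_t\|_{\infty\to\infty}\to0. \tag{6}$$
To see (6), write $\Delta=q(R-I)$ with $R$ a stochastic matrix. Let $\pi_t(n)$ be the $\mathrm{Poisson}(qt)$ weights, with $\pi_t(-1)=0$. Then $\Delta P_t=q\sum_n(\pi_t(n-1)-\pi_t(n))R^n$, which has norm at most $2q\max_n\pi_t(n)\to0$.

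## 3. Proof of Theorem 2

**(a)** Take bounded harmonic $h_n\ge0$ with $h_n\uparrow h$. Since $W^h=W^{h_n}+W^{h-h_n}$, we get $\mathbb EW_0^h=h$ and
$$\mathbb E(W_0^h(i)-M)^+\le C_0\|h_n\|_\infty^2/M+(h-h_n)(i).$$
The right side is harmonic in $i$. Averaging against $p_t(j,\cdot)$ and letting $M\to\infty$, then $n\to\infty$, proves tameness.

The stationary process $W^h_t$ is a factor of the Poisson noise, so it is ergodic. Hence $\mu_h$ is extremal.

**(b), (c)** Reverse martingale convergence and Kolmogorov's zero–one law give, for $h\in\mathcal H$,
$$P_tW^h_{-t}(j)=\mathbb E\big[W_0^h(j)\mid\text{noise up to time }-t\big]\longrightarrow h(j)\quad\text{in }L^1.$$
So if $x\sim\int\mu_h\,Q(dh)$, then $P_tx\Rightarrow Q$. In particular the mixture determines $Q$.

Now let $x$ have a tame law and be independent of the noise. Since $\mathbb EP_tx(j)\le M+\omega_j(M)$, the family $(P_tx)_{t\ge0}$ is tight in $\Omega$. Both (b) and (c) therefore follow from this claim:

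*If $t_n\to\infty$ and $P_{t_n}x\Rightarrow H$, then $H\in\mathcal H$ almost surely and $xK_{-t_n,0}\Rightarrow W_0^H$, where $H$ is independent of the noise.*

Along a subsequence, $P_{t_n}x$ and all the $P_{t_n}(x\wedge M)$, $M\in\mathbb N$, converge jointly in law to $H$ and $H_1\le H_2\le\dots\le H$. The map $f\mapsto\Delta f(j)$ is continuous on $[0,M]^S$, so (6) shows that the bounded function $H_M$ is harmonic. Fatou's lemma gives $\mathbb E(H-H_M)(j)\le\omega_j(M)$. Thus $H_M\uparrow H$ and $H\in\mathcal H$.

Next, split $x=(x\wedge M)+(x-M)^+$. Apply (4) to the first part and bound the second by its expectation:
$$\mathbb E\big|xK_{-t,0}(j)-(P_tx)K_{-s,0}(j)\big|\le M\sqrt{2\varepsilon_j(s)}+M\|P_t-P_{t-s}\|_{\infty\to\infty}+2\omega_j(M).$$
By (6), the right side vanishes if we let $t\to\infty$, then $s\to\infty$, then $M\to\infty$. For fixed $s$, we have $(P_{t_n}x)K_{-s,0}\Rightarrow HK_{-s,0}$. As $s\to\infty$, $HK_{-s,0}\to W_0^H$ almost surely. These three facts prove the claim.

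**(d)** Put $D(\xi,x)=\prod_ix_i^{\xi_i}\Gamma(a)/\Gamma(a+\xi_i)$. The duality of [GRS, Theorem 4.1], applied ring by ring, states that
$$\mathbb E_xD(\xi,X_t)=\mathbb E_\xi D(\xi_t,x),$$
where $\xi_t$ is the discrete model with finitely many coins.

Start from $X_0(i)=G_ih(i)$, and put $\Theta_t(i)=\sum_jK_{0,t}(i,j)h(j)$. Coins move independently given the noise, so
$$\mathbb ED(\xi,X_t)=\mathbb E_\xi\prod_i\big(h(i)/a\big)^{\xi_t(i)}=\mathbb E\prod_i\big(\Theta_t(i)/a\big)^{\xi_i}=\mathbb ED(\xi,G\Theta_t).$$
Since $\Theta_t$ is bounded, these moments determine the law. Hence $X_t\overset d=G\Theta_t$.

Each $\Theta_t(i)$ is a bounded martingale and so converges. On the other hand, $X_0$ is tame, and $P_tX_0(j)$ has mean $h(j)$ and variance at most $\|h\|_\infty^2\,p_{2t}(j,j)/a\to0$. By (c), $X_t\Rightarrow\mu_h$. ∎

## 4. Theorem 1: the recurrent and translation-invariant cases

Let $\mathcal M$ be the set of laws of $\rho W_0$, with $\rho\ge0$ random and independent of $W_0$. These are the mixtures in Theorem 1. They are stationary, and Section 3 shows that the law of $\rho$ is unique.

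The set $\mathcal M$ is weakly closed. Indeed, $\mathbb P(W_0(o)>0)>0$, so tightness of $\rho_nW_0(o)$ forces tightness of $\rho_n$.

Let $\mu$ be any stationary law. By Kolmogorov extension, construct $(X_t)_{t\in\mathbb R}$ jointly with the noise so that $X_s\sim\mu$, $X_t=X_sK_{s,t}$, and $X_s$ together with the noise up to time $s$ is independent of the later noise. The law of $(X_t,W_t)$ does not depend on $t$: it is the limit law of $(xK_{-n,0},\mathbf 1K_{-n,0})$ with $x\sim\mu$.

We first show that
$$X_0(j)=0\quad\text{almost surely on }\{W_0(j)=0\}. \tag{7}$$
Given $\mathcal G_t$, the variable $W_0(j)=\langle W_{-t},k_t\rangle$ has mean $\|k_t\|_1$ and second moment at most $C_0\|k_t\|_1^2$. Therefore $\mathbb P(W_0(j)>0\mid\mathcal G_t)\ge1/C_0$ on $\{k_t\not\equiv0\}$. By Lévy's zero–one law, on $\{W_0(j)=0\}$ we have $k_n\equiv0$ for some integer $n$. Then $X_0(j)=\langle X_{-n},k_n\rangle=0$, proving (7).

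For $\lambda>0$, let $Y_t=X_t\wedge\lambda W_t$, coordinatewise. Since $K$ is nonnegative,
$$Y_t\ge Y_0K_{0,t}. \tag{8}$$
Thus $u(i)=\mathbb EY_0(i)\le\lambda$ satisfies $u\ge P_tu$. If the walk is recurrent, $u$ is constant. In the setting of part (b), $u$ is constant by translation invariance.

In either case the two sides of (8) have the same finite mean, so they are equal almost surely. Hence the law of $Y_0$ is stationary. It is tame, because $Y_0\le\lambda W_0$.

In both cases bounded harmonic functions are constant, by recurrence or by the Choquet–Deny theorem. Theorem 2(b) therefore puts the law of $Y_0$ in $\mathcal M$. By (7), $Y_0\uparrow X_0$ as $\lambda\to\infty$. Since $\mathcal M$ is closed, $\mu\in\mathcal M$. ∎

## 5. Theorem 1 under (H)

Constants $c,C>0$ may change from line to line. For $x\in\Omega$ put
$$A_R(x)=R^{-\nu}\sum_{i\in B(o,R)}x_i,\qquad A^*(x)=\sup_{R\ge1}A_R(x).$$
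We show that every stationary law is carried by $\{A^*<\infty\}$, and then determine the long-time behaviour on that set.

Summing the upper bound in (H) over dyadic annuli gives, for $t,L\ge1$ and $\operatorname{dist}(o,j)\le t^{1/\beta}$,
$$\sum_{l\notin B(i,Lt^{1/\beta})}p_t(i,l)\le CL^{-\delta},\qquad\sum_{l\notin B(o,Lt^{1/\beta})}x_l\,p_t(l,j)\le CA^*(x)L^{-\delta}. \tag{9}$$
Likewise, for $t\ge1$,
$$cA_{t^{1/\beta}}(x)\le P_tx(o)\le CA^*(x). \tag{10}$$

### 5.1 An a priori growth bound

**Lemma 6.** For all $i,j$ and $t>0$, $\ \mathbb EK_{0,t}(i,j)^2\le Ct^{-2\gamma}$.

*Proof.* We use Nash's argument. The bound $p_t\le Ct^{-\gamma}$ holds for all $t>0$. By the spectral theorem, every finitely supported $f$ satisfies
$$\|f\|_2^2\le\langle f,P_tf\rangle+tm\,\mathcal E(f)\le Ct^{-\gamma}\|f\|_1^2+tm\,\mathcal E(f).$$
Take $f=k_r$ and put $\varphi(r)=\mathbb E\|k_r\|_2^2>0$. By (5) with $Y=\mathbf 1$, we have $\mathbb E\|k_r\|_1^2\le C_0$. So (3) gives
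$$\varphi(r)\le Ct^{-\gamma}-\frac{mt}{2b}\varphi'(r).$$
Choose $t$ so that the first term on the right is $\varphi(r)/2$. Then $-\varphi'\ge c\varphi^{1+1/\gamma}$, and integration gives
$$\sup_j\mathbb E\sum_lK_{0,r}(l,j)^2\le Cr^{-\gamma}. \tag{11}$$

We need the same bound for rows. Two labelled coins form a Markov chain on $S^2$ with bounded rates. By (1), its rates between two off-diagonal states are symmetric, as are its rates between two diagonal states. The rate from $(v,v)$ to each of $(v,w)$ and $(w,v)$ is $bc_{vw}$. The reverse rate is $b'c_{vw}$, where
$$b'=\mathbb E[(1-U)V]=b+\tfrac12\mathbb E(U-V)^2>0.$$
The chain is therefore reversible, with weight $b'$ on the diagonal and $b$ off it. Its transition probability from $(i,i)$ to $(l,l)$ is $\mathbb EK_{0,r}(i,l)^2$, which is thus symmetric in $i$ and $l$. So (11) also holds for rows.

Finally, apply Cauchy–Schwarz to $K_{0,2r}(i,j)=\sum_lK_{0,r}(i,l)K_{r,2r}(l,j)$ and use the independence of the two matrices. ∎

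**Lemma 7.** If $X_t(o)$ is tight as $t\to\infty$ for the process started from $x$, then $A^*(x)<\infty$. Every stationary law is carried by $\{A^*<\infty\}$.

*Proof.* Let $R\ge1$ and $t\in[R^\beta,2R^\beta]$, and put
$$Z=\sum_{i\in B(o,R)}x_iK_{0,t}(i,o)\le X_t(o).$$
By (H), $\mathbb EZ\ge cA_R(x)$. By Lemma 6 and Minkowski's inequality, $\|Z\|_{L^2}\le CA_R(x)$. The Paley–Zygmund inequality gives a constant $c_1>0$, independent of $x$ and $R$, such that
$$\mathbb P_x\big(X_t(o)\ge c_1A_R(x)\big)\ge c_1\qquad\text{for all }t\in[R^\beta,2R^\beta]. \tag{12}$$
If $A^*(x)=\infty$, there are $R_n\to\infty$ with $A_{R_n}(x)\to\infty$, and (12) rules out tightness.

Now let $\mu$ be stationary. By Birkhoff's theorem and bounded convergence,
$$g_M(x)=\lim_{T\to\infty}\frac1T\int_0^T\mathbb P_x(X_t(o)>M)\,dt$$
exists for $\mu$-almost every $x$, and $\int g_M\,d\mu=\mu(x_o>M)$. If $A^*(x)=\infty$, taking $T=2R_n^\beta$ and using (12) gives $g_M(x)\ge c_1/2$. Hence
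$$\mu(A^*=\infty)\le\frac2{c_1}\,\mu(x_o>M).$$
Let $M\to\infty$. ∎

### 5.2 A local limit theorem

We need a standard continuity estimate for $p_t$, and include its proof.

**Lemma 8.** There is a nonincreasing function $\theta$ with $\theta(\infty)=0$ such that, if $r\ge1$ and $\operatorname{dist}(i,i'),\operatorname{dist}(j,j')\le r$, then
$$t^\gamma|p_t(i,j)-p_t(i',j')|\le C\,\theta\big(t/(2r^\beta)\big).$$

*Proof.* Let $\theta(u)$ be the supremum of $\|p_{ur^\beta}(i,\cdot)-p_{ur^\beta}(i',\cdot)\|_{TV}$ over $r\ge1$ and $\operatorname{dist}(i,i')\le r$. It is nonincreasing.

At time $(2r)^\beta$, both kernels are at least $cr^{-\nu}$ on $B(i,r)$. So the two walks can be coupled to agree at that time with probability at least some $c_2>0$. By (9), for $L\ge5$ they are then more than $Lr$ apart with probability at most $CL^{-\delta}$. The Markov property gives
$$\theta(2^\beta+uL^\beta)\le(1-c_2)\,\theta(u)+CL^{-\delta}.$$
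Letting $u\to\infty$ and then $L\to\infty$ shows that $\theta(\infty)=0$. The stated bound follows from $P_t=P_{t/2}P_{t/2}$, symmetry, and $p_{t/2}\le Ct^{-\gamma}$. ∎

The next lemma is a quenched local limit theorem; compare [DG] for flows in continuous space. Here we need uniformity in the starting point.

**Lemma 9.** For every $j$,
$$\lim_{t\to\infty}\ t^\gamma\sup_i\mathbb E\big|K_{-t,0}(i,j)-p_t(i,o)W_0(j)\big|=0.$$

*Proof.* Fix $s>0$ and $\eta\in(0,\frac14)$, and put $T=(1-\eta)t$. Take $t$ so large that $T-s\ge t/2$.

The vector $Y=t^\gamma K_{-t,-T}(i,\cdot)$ is independent of $\mathcal G_T$, and $\sup_l\mathbb EY_l^2\le C\eta^{-2\gamma}$ by Lemma 6. By Lemma 5, $t^\gamma K_{-t,0}(i,j)=YK_{-T,0}(j)$ is within $C\eta^{-\gamma}\sqrt{\varepsilon_j(s)}$ in $L^1$ of
$$F=t^\gamma\sum_{v,w}K_{-t,-T}(i,v)\,p_{T-s}(v,w)\,K_{-s,0}(w,j).$$
Define
$$\Xi=t^\gamma\sum_{v,w}p_{\eta t}(i,v)\,p_s(w,j)\,\big|p_{T-s}(v,w)-p_{T-s}(i,j)\big|.$$
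Since the rows of $K$ sum to one, independence gives
$$\mathbb E\big|F-t^\gamma p_{T-s}(i,j)\,\mathbf 1K_{-s,0}(j)\big|\le\Xi.$$
The Chapman–Kolmogorov equation gives $t^\gamma|p_t(i,j)-p_{T-s}(i,j)|\le\Xi$.

To bound $\Xi$, put $r=\eta^{1/(2\beta)}t^{1/\beta}$. Apply Lemma 8 to the terms with $\operatorname{dist}(i,v),\operatorname{dist}(w,j)\le r$. For the other terms use (9) and $t^\gamma p_{T-s}\le C$. This gives
$$\limsup_{t\to\infty}\sup_i\Xi\le\psi(\eta):=C\,\theta(\eta^{-1/2}/4)+C\eta^{\delta/(2\beta)}.$$
Lemma 8 also gives $t^\gamma\sup_i|p_t(i,j)-p_t(i,o)|\to0$.

Altogether, the upper limit of the quantity in the statement is at most
$$C\eta^{-\gamma}\sqrt{\varepsilon_j(s)}+2\psi(\eta)+C\,\mathbb E\big|\mathbf 1K_{-s,0}(j)-W_0(j)\big|.$$
Let $s\to\infty$ and then $\eta\to0$. ∎

### 5.3 Conclusion of the proof

Suppose $A^*(x)<\infty$. The mass of $x$ in $B(o,Lt^{1/\beta})$ is at most $A^*(x)L^\nu t^\gamma$. Use Lemma 9 inside this ball and (9) outside it. Letting $t\to\infty$ and then $L\to\infty$, we obtain
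$$\mathbb E\big|xK_{-t,0}(j)-P_tx(o)\,W_0(j)\big|\longrightarrow0\qquad\text{for every }j. \tag{13}$$

**Part (a).** Let $\mu$ be stationary and let $x\sim\mu$ be independent of the noise. Then $xK_{-t,0}\sim\mu$ for all $t$. By Lemma 7 and (13), $\mu$ is the weak limit of the laws of $P_tx(o)W_0$. These laws belong to the closed set $\mathcal M$, so $\mu\in\mathcal M$.

**Part (c).** If $X_t$ converges in law, then $A^*(x)<\infty$ by Lemma 7. If $P_tx(o)$ has a finite limit, then $A^*(x)<\infty$ by (10). So we may assume $A^*(x)<\infty$. Then $P_tx(o)$ is bounded for $t\ge1$, and (13) shows that $X_t\Rightarrow\mu_\rho$ along any sequence of times on which $P_tx(o)\to\rho$. The laws $\mu_\rho$ are distinct, which proves the equivalence.

For unit nearest-neighbour weights on $\mathbb Z^d$, convergence of the ball averages also implies $A^*(x)<\infty$. Put $z=1/(4mt)$. The local central limit theorem gives
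$$\sup_i\big|p_t(0,i)-(z/\pi)^{d/2}e^{-z|i|_2^2}\big|=o(t^{-d/2}).$$
The Gaussian kernel also satisfies the tail bound (9). Therefore, when $A^*(x)<\infty$,
$$P_tx(0)-(z/\pi)^{d/2}\sum_ix_ie^{-z|i|_2^2}\longrightarrow0.$$
Apply Karamata's Tauberian theorem [BGT, Theorem 1.7.1] to the measure $\sum_ix_i\delta_{|i|_2^2}$. It states that the second term tends to $\rho\ge0$ as $z\downarrow0$ if and only if
$$R^{-d}\sum_{|i|_2\le R}x_i\longrightarrow\frac{\rho\,\pi^{d/2}}{\Gamma(1+d/2)}.$$
This is the stated condition on ball averages. ∎

## 6. Proof of Theorem 4

We use Poisson approximation, as in the theory of independent particles [L78].

First we show that, on every graph,
$$\mathbb E\|k_t\|_2^2\to0. \tag{14}$$
Let the $Y_i$ be i.i.d. uniform on $\{0,2\}$. Apply (4) to $Y$ and to $\mathbf 1$, and subtract. Since the variables $Y_i-1$ are orthonormal,
$$\big(\mathbb E\|k_t\|_2^2\big)^{1/2}\le\big(\mathbb E\|P_{t-s}k_s\|_2^2\big)^{1/2}+4\sqrt{\varepsilon_j(s)}.$$
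The first term on the right tends to zero as $t\to\infty$ by dominated convergence, because $k_s$ has finite support and $\|p_t(i,\cdot)\|_2^2=p_{2t}(i,i)\to0$. Letting $s\to\infty$ proves (14).

Independent Poisson numbers of coins with means $x$ evolve, given the noise, into independent Poisson numbers with means $xK_{0,t}$. So $\Pi$ maps stationary laws to stationary laws. It is weakly continuous. It is injective, since the generating functions of $\Pi\mu$ determine the Laplace transforms of $\mu$.

For surjectivity, let $\xi$ have a stationary law $\chi$ of the discrete model. Start from $\xi$ at time $-t$, let $\xi'\sim\chi$ be the configuration at time $0$, and put $Z_t=\xi K_{-t,0}$. Given $\xi$ and the noise, $\xi'(j)$ is a sum of independent indicators with total mean $Z_t(j)$. Chebyshev's inequality therefore shows that $(Z_t)$ is tight.

By Le Cam's inequality, on a finite set $F\subset S$ the conditional law of $\xi'$ is within total variation distance
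$$\sum_i\xi_i\Big(\sum_{j\in F}K_{-t,0}(i,j)\Big)^2\le\Big(\sum_{j\in F}\|k_t^j\|_2\Big)\Big(\sum_{j\in F}Z_t(j)\Big)$$
of the product Poisson law with means $Z_t(j)$. By (14), this bound tends to zero in probability.

Thus every limit point $\mu$ of the laws of $Z_t$ satisfies $\Pi\mu=\chi$. By injectivity, $Z_t\Rightarrow\mu$. Since $Z_t$ has the law of $X_t$ started from $\xi$, the Feller property shows that $\mu$ is stationary. ∎

## 7. Proof of Theorem 3

We attach heavy-tailed reservoirs to the leaves of a finite tree, and repeatedly replace each reservoir by many weakly connected children.

### Step 1: reservoir laws

A *$\sigma$-reservoir* acts on a site at rate one by $x\mapsto(1-U)x+VY$, with fresh independent $(U,V)$ and $Y\sim\sigma$. A single site with such a reservoir has a stationary process whose one-time law is that of
$$\sum_{k\ge1}R_kY_k,\qquad R_k=V_k\prod_{l<k}(1-U_l).$$
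We construct laws of infinite mean that reproduce themselves up to scaling, using the stable transformation of Durrett and Liggett [DL].

The function
$$\phi(\alpha)=\mathbb E\sum_kR_k^\alpha=\frac{\mathbb EU^\alpha}{1-\mathbb E(1-U)^\alpha}$$
is continuous on $(0,\infty)$, with $\phi(1)=1$ and $\phi(2)=(m-b)/(m+b)<1$. Choose $\alpha\in(0,1)$ with $\phi(2\alpha)<\phi(\alpha)^2$. Put $\lambda=\phi(\alpha)^{-1/\alpha}$ and $J_k=(\lambda R_k)^\alpha$. Then
$$\mathbb E\sum_kJ_k=1,\qquad\mathbb E\sum_kJ_k^2<1,\qquad\mathbb E\Big(\sum_kJ_k\Big)^2<\infty.$$
The last bound holds because $\|J_k\|_{L^2}$ decays geometrically.

The multiplicative cascade martingale $Z_n$ with weights $(J_k)$ satisfies
$$\operatorname{Var}Z_{n+1}=\Big(\mathbb E\sum_kJ_k^2\Big)\operatorname{Var}Z_n+\operatorname{Var}\sum_kJ_k.$$
It therefore converges in $L^2$ to a variable $Z\ge0$ with $\mathbb EZ=1$ and $Z\overset d=\sum_kJ_kZ^{(k)}$, where the $Z^{(k)}$ are independent copies, independent of the weights.

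Let $Y=Z^{1/\alpha}\Sigma$, where $\Sigma$ is an independent positive stable variable with $\mathbb Ee^{-u\Sigma}=e^{-u^\alpha}$. Comparing Laplace transforms gives $Y\overset d=\lambda\sum_kR_kY_k$. With $\kappa=\alpha/2$, we have $\mathbb EY=\infty$ and $\mathbb EY^\kappa<\infty$.

Let $\sigma_n$ be the law of $\lambda^nY$. Then *a single site with a $\sigma_{n+1}$-reservoir has stationary law $\sigma_n$.*

### Step 2: finite systems

Given positive integers $N_1,\dots,N_n$, let $\Lambda_n$ be the tree of depth $n$, rooted at $o$, in which each vertex of depth $l-1$ has $N_l$ children, joined to it by edges of weight $1/N_l$. The total weight at each vertex is at most $2$. Attach a $\sigma_{n+1}$-reservoir to every vertex of depth $n$.

Let $K^n$ be the linear flow of this system when all reservoir inputs $Y$ are set to zero. Its mean $p^n_t$ is the kernel of the walk killed at rate $m$ at depth $n$, so it decays exponentially. A stationary solution is
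$$X^n_t(j)=\sum_{e:\,t_e\le t}V_eY_e\,K^n_{t_e,t}(v_e,j), \tag{15}$$
where $e$ runs over reservoir events, with times $t_e$ and sites $v_e$. Indeed, by subadditivity of $u\mapsto u^\kappa$, the Mecke formula for Poisson processes and Jensen's inequality, the part of (15) with $t_e<t-L$ has $\kappa$-th moment at most
$$C\sum_v\int_L^\infty p_s^n(v,j)^\kappa\,ds\le Ce^{-cL}. \tag{16}$$
Constants here and in Step 3 may depend on $n$ and $N_1,\dots,N_n$.

The sequence $(X_t^n(o))_{t\in\mathbb Z}$ is a factor of Poisson noise, hence ergodic. By (15) it has infinite mean. Therefore
$$\frac1T\sum_{t=1}^TX^n_t(o)\to\infty\quad\text{almost surely.} \tag{17}$$

### Step 3: replacing the reservoirs

**Claim.** *Fix $N_1,\dots,N_n$ and let $N=N_{n+1}\to\infty$. Then the finite-dimensional distributions of $X^{n+1}$ restricted to $\Lambda_n$ converge to those of $X^n$.*

We define an auxiliary process $\tilde X$ from the noise driving $X^{n+1}$. For $w$ of depth $n+1$, let $\tilde X(w)$ be the stationary single-site process driven only by the reservoir at $w$. These processes are independent of each other and of the edge rings. By Step 1, each has one-time law $\sigma_{n+1}$.

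On $\Lambda_n$, define $\tilde X$ by (15), with the following reservoir events. Each ring $e$ of an edge $\{v_e,w_e\}$ from depth $n$ to depth $n+1$ counts as a reservoir event at $v_e$, with input $Y_e=\tilde X_{t_e}(w_e)$. These events occur at total rate one at each vertex of depth $n$.

Given all edge rings, each $Y_e$ has law $\sigma_{n+1}$, so (16) holds for $\tilde X$ uniformly in $N$. In a bounded time window, the children $w_e$ are all distinct with probability tending to one. On that event the corresponding $Y_e$ are conditionally independent. Hence the finite-dimensional distributions of $\tilde X|_{\Lambda_n}$ converge to those of $X^n$.

It remains to bound $D=X^{n+1}-\tilde X$ on $\Lambda_n$. The process $\tilde X$ obeys the rules of $X^{n+1}$, except that the child is not updated at a ring of $\{v_e,w_e\}$. Thus $D$ evolves by $K^{n+1}$, with an additional input
$$\zeta_e=U_e\tilde X_{t_e-}(v_e)-V_e\tilde X_{t_e-}(w_e)$$
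at $w_e$ at each such ring. For $j\in\Lambda_n$,
$$D_0(j)=D_{-L}K^{n+1}_{-L,0}(j)+\sum_{-L<t_e\le0}\zeta_e\,K^{n+1}_{t_e,0}(w_e,j).$$
For fixed $N$, the first term tends to zero in probability as $L\to\infty$, since $D$ is stationary and $p_L^{n+1}\to0$.

The input $\zeta_e$ depends only on the noise up to $t_e$, and its $\kappa$-th moment is bounded uniformly in $N$ by (16). The factor $K^{n+1}_{t_e,0}$ depends only on later noise. Arguing as for (16),
$$\mathbb E|D_0(j)|^\kappa\le\frac CN\sum_{w\text{ of depth }n+1}\int_0^\infty p_s^{n+1}(w,j)^\kappa\,ds.$$

The sum has $N_1\cdots N_nN$ terms. To reach $j$, the walk from $w$ must jump to its parent, at rate $m/N$, before being killed, at rate $m$. So $p_s^{n+1}(w,j)\le1/N$. Also $p_s^{n+1}(w,j)\le Ce^{-cs}$ uniformly in $N$, because the depth increases (or, at depth $n+1$, the walk is killed) at rate $m$ and decreases at rate at most $m$. Dominated convergence gives $\mathbb E|D_0(j)|^\kappa\to0$, proving the claim.

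### Step 4: the infinite tree

Take $N_1=1$. Suppose $N_1,\dots,N_n$ have been chosen. By (17), choose an integer $T_n\ge n$ and $M_n<\infty$ such that the open event
$$O_n=\Big\{\frac1{T_n}\sum_{t=1}^{T_n}X_t(o)>n,\quad\max_{j\in\Lambda_n}X_0(j)<M_n\Big\}$$
has probability greater than $1-2^{-n}$ for $X^n$. By induction, the claim and the portmanteau theorem, we can then choose $N_{n+1}$ so that every $O_l$ with $l\le n$ has probability greater than $1-2^{-l}$ for $X^{n+1}$.

This defines an infinite tree with $\bar c\le2$. Extend $X^n$ by zero outside $\Lambda_n$. The bounds $M_l$ make the laws of $X_0^n$ tight in $\Omega$. Let $\pi$ be a subsequential limit.

Couple $X^n$ with the flow $K$ of the infinite tree by using the same rings on the edges of $\Lambda_n$. For fixed $j$ and $t>0$, the backward cluster of $(j,t)$ down to time $0$ lies in $\Lambda_{n-1}$ with probability tending to one. On this event, $X_t^n(j)=X_0^nK_{0,t}(j)$.

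So, along the subsequence, the finite-dimensional distributions of $(X^n_t)_{t\ge0}$ converge to those of the exchange process started from $\pi$. Hence $\pi$ is stationary, and for every $l$,
$$\mathbb P_\pi\Big(\frac1{T_l}\sum_{t=1}^{T_l}X_t(o)\ge l\Big)\ge1-2^{-l}.$$

The averages of a nonnegative stationary sequence converge almost surely in $[0,\infty]$, so here the limit is $\infty$ almost surely. Under any stationary law with finite mean at $o$, the limit is almost surely finite, and the same is then true under any mixture of such laws. Since $\mu_h$ has mean at most $h$, Theorem 3 follows. ∎
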